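\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\HH}{\ddot{H}}
\newcommand{\W}{\dot{W}_n}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

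\title[Irreducible submodules of Verma modules]{All irreducible submodules of Verma modules for the degenerate double affine Hecke algebra of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible modules in category $\OO$ for the degenerate double affine Hecke algebra of type $A$, semisimple or not, which embed into a Verma module, and we construct the embeddings by fusion. This settles a conjecture of Balagovi\'c. For each semisimple irreducible module we also list all the Verma modules containing it.
\end{abstract}

\maketitle

\section{Introduction}

Let $\HH=\ddot H_n(\kappa)$ be the degenerate double affine Hecke algebra of type $A$, for integers $n\ge 2$ and $\kappa\ge 1$. By a theorem of Suzuki \cite{S}, the irreducible modules $L_D$ in its category $\OO$ are labelled by \emph{periodic Cherednik diagrams} $D$. Each of them is defined as a quotient of a \emph{Verma module} $M_\tau$, the module induced from a character $\tau$ of the subalgebra $\CC[u_1,\ldots,u_n]$. This subalgebra acts semisimply on $L_D$ exactly when $D$ is a \emph{periodic skew diagram} \cite{SV}.

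For affine Hecke algebras with generic parameter, Guizzi, Nazarov and Papi \cite{GNP} used fusion of intertwiners to exhibit every irreducible module as a submodule of a Verma module. Balagovi\'c \cite{B} treated the double affine case for periodic skew diagrams. She proved that such an $L_D$ embeds into a Verma module if and only if $\kappa=1$ or $D$ has no infinite column, and she conjectured that a result of the same kind holds without semisimplicity.

We solve the problem for all $D$. The contents of the boxes in a row of $D$ form a segment of integers. The rows of one period, taken up to translation by $\kappa$, form a multisegment $\m(D)$. It is called \emph{aperiodic} if there is no $d\ge1$ such that all the $\kappa$ segments of length $d$ occur in it. Our main result is the following.

\begin{theorem}\label{main}
Let $D$ be any periodic Cherednik diagram. The module $L_D$ embeds into a Verma module if and only if $\kappa=1$, or $\kappa\ge2$ and $\m(D)$ is aperiodic.
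\end{theorem}

The embeddings are explicit. A bracketing rule (Definition \ref{string}) attaches to an aperiodic multisegment certain words in $\ZZ/\kappa\ZZ$, called its \emph{strings}. For $w$ in the extended affine Weyl group, let $\varphi_w(z)$ be the usual product \eqref{varphi} of intertwiners, a rational function with values in the group algebra.

\begin{theorem}\label{fusion}
Let $\kappa\ge2$, let $\m(D)$ be aperiodic, and let $i_1^{a_1}\cdots i_r^{a_r}$ be a string of $\m(D)$. Choose weakly increasing $\xi,\tau\in\ZZ^n$ which reduce modulo $\kappa$ to $i_1^{a_1}\cdots i_r^{a_r}$ and $i_r^{a_r}\cdots i_1^{a_1}$ respectively. Let $w$ be the element with $w\tau=\xi$ whose image in $S_n$ reverses the order of the $r$ blocks and keeps the order inside each block. Then the consecutive evaluations in
$$E=\varphi_w(z)\big|_{z_n=\tau_n}\big|_{z_{n-1}=\tau_{n-1}}\cdots\big|_{z_1=\tau_1}\,\One_\tau\ \in M_\tau$$
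meet no pole, and $E$ is an eigenvector of weight $\xi$ which generates a submodule isomorphic to $L_D$. Moreover, $\dim\Hom(L_D,M_\tau)=1$.
\end{theorem}

One can also ask which Verma modules contain $L_D$. Proposition \ref{dual} identifies $\Hom(L_D,M_\tau)$, for all $D$ and $\tau$, with an eigenspace of a dual module. For the modules considered in \cite{B} the answer is combinatorial.

\begin{theorem}\label{which}
Let $D$ be a periodic skew diagram of period $(m,-l)$. Then $L_D$ embeds into $M_\tau$ if and only if $\tau$ is the content of a tableau on $D$ whose entries decrease along the rows and, in case $m\ge2$, also down the columns. For $m\ge2$ all these Verma modules are isomorphic, and the embedding is unique up to a scalar.
\end{theorem}

Let us compare these statements with \cite{B}. Firstly, a periodic skew diagram has an infinite column precisely when its multisegment is not aperiodic, so Theorem \ref{main} contains the main theorem of \cite{B}. Secondly, for other diagrams the condition on columns is neither necessary nor sufficient (Examples \ref{exno} and \ref{exyes}). Thirdly, Theorem \ref{which} shows that for $m\ge2$ the embedding found in \cite{B} is the only one, up to isomorphism. For non-semisimple modules we do not obtain a list as explicit as that of Theorem \ref{which}; see Remark \ref{rest}.

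The proof uses a functor $\VV$, given by a sum of weight spaces, from $\OO$ to modules over the quiver Hecke algebra of the cyclic quiver. This functor is not new. It is an algebraic form of the Knizhnik--Zamolodchikov functor of \cite{VV}, as constructed by Webster \cite{W} for cyclotomic rational Cherednik algebras and by Liu \cite{Li} for degenerate double affine Hecke algebras of all types. We construct it directly because we need its effect on intertwiners. Liu also characterises its kernel, and the abstract principle that the irreducible submodules of Verma modules are the irreducibles not killed by this functor should be credited to \cite{Li} and, in the rational case, to \cite{GGOR}. Aperiodic multisegments label the irreducible modules of affine Hecke algebras at roots of unity \cite{A,LTV}, so in view of the geometric classification in \cite{V} they are the expected answer. The bracketing rule is the crystal of \cite{LTV}. The proof of Theorem \ref{fusion} combines the idea of consecutive evaluation, due to Molev \cite{M} for symmetric groups, with the idea of obtaining simple socles as images of $R$-matrices \cite{KKKO}.

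The paper is organised as follows. Section \ref{prelim} collects the known results we use, and Section \ref{functor} constructs $\VV$. For $\kappa\ge2$, Section \ref{no} treats the modules which do not embed, and Section \ref{yes} proves Theorem \ref{fusion}. Section \ref{one} treats $\kappa=1$ and completes the proof of Theorem \ref{main}. Section \ref{all} proves Theorem \ref{which}.

\section{Preliminaries}\label{prelim}

\subsection{The algebra and its Verma modules}
The extended affine Weyl group $\W$ consists of the bijections $w$ of $\ZZ$ with $w(j+n)=w(j)+n$. It is generated by $\pi:j\mapsto j+1$ and the elements $s_j=s_{j+n}$, which exchange $j+kn$ and $j+1+kn$ for all $k$. It is the semidirect product of $S_n$ and the lattice generated by $x_1,\ldots,x_n$, where $x_a$ adds $n$ to the integers congruent to $a$ modulo $n$. We write $\bar w$ for the image of $w$ in $S_n$.

Put $\CC[u]=\CC[u_1,\ldots,u_n]$ and $u_{j+n}=u_j-\kappa$. The algebra $\HH=\CC[\W]\otimes\CC[u]$ has the cross relations
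$$s_ju_j=u_{j+1}s_j-1,\qquad s_ju_k=u_ks_j\quad(k\not\equiv j,j+1 \bmod n),\qquad \pi u_j=u_{j+1}\pi .$$
Its subalgebra $\dot H_n=\CC[S_n]\otimes\CC[u]$ is the degenerate affine Hecke algebra. The \emph{roots} are the polynomials $u_p-u_q$ with $p\not\equiv q\bmod n$; such a root is positive if $p<q$. We put $\alpha_j=u_j-u_{j+1}$, and write $\Inv(w)$ for the set of roots $u_p-u_q$ with $p<q$ and $w(p)>w(q)$.

A \emph{weight} is an element $\xi\in\ZZ^n$, extended by $\xi_{j+n}=\xi_j-\kappa$. The group acts by $(w\xi)_j=\xi_{w^{-1}(j)}$, so $x_a$ adds $\kappa$ to $\xi_a$, and stabilisers are finite. For a module $N$, let $N[\xi]\subseteq N_\xi$ be the eigenspace and the generalised eigenspace of $\CC[u]$. Category $\OO$ consists of the finitely generated modules with $N=\bigoplus_\xi N_\xi$; the spaces $N_\xi$ are then finite dimensional. The Verma module $M_\tau$ has the basis $w\One_\tau$, $w\in\W$, and
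\begin{equation}\label{triang}
u_j\,w\One_\tau=(w\tau)_j\,w\One_\tau+\text{terms of smaller length}.
\end{equation}
In particular only integral $\tau$ concern us. Similarly, for a finite dimensional $\dot H_n$-module $X$, the weights of $\Ind X=\HH\otimes_{\dot H_n}X$, counted with multiplicity, are the $w\chi$ with $\chi$ a weight of $X$ and $w(1)<\cdots<w(n)$.

\subsection{Intertwining operators}
Let $F=\CC(u_1,\ldots,u_n)$. In the localisation $\bigoplus_w wF$ of $\HH$ put $\Phi_j=s_j+\alpha_j^{-1}$. For a reduced expression $w=\pi^ks_{j_1}\cdots s_{j_p}$, the element $\Phi_w=\pi^k\Phi_{j_1}\cdots\Phi_{j_p}$ depends only on $w$. We have $\Phi_wu_j=u_{w(j)}\Phi_w$ and $\Phi_j^2=1-\alpha_j^{-2}$. The roots $\beta_t=s_{j_p}\cdots s_{j_{t+1}}\alpha_{j_t}$ run through $\Inv(w)$. Writing $\Phi_w$ with its coefficients on the right and substituting $z$ for $u$ gives
\begin{equation}\label{varphi}
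\varphi_w(z)=\pi^k\Big(s_{j_1}+\frac1{\beta_1(z)}\Big)\cdots\Big(s_{j_p}+\frac1{\beta_p(z)}\Big).
\end{equation}
The rescaled intertwiners $\sigma_j=-\Phi_j\,\alpha_j/(\alpha_j+1)$ and $\sigma_\pi=\pi$ define a group homomorphism $w\mapsto\sigma_w$. The localisation is the skew group algebra $\bigoplus_w\sigma_wF$, and
\begin{equation}\label{sigma}
\Phi_w=\pm\sigma_w\prod_{\alpha\in\Inv(w)}\frac{\alpha+1}{\alpha},\qquad\qquad \alpha_j^{-1}(1-\sigma_j)=(\alpha_j-1)^{-1}(1+s_j).
\end{equation}

\subsection{Periodic diagrams and irreducible modules}
The \emph{content} of a box $(a,b)\in\ZZ^2$, in row $a$ and column $b$, is $b-a$. Let $m\ge1$ and $m+l=\kappa$. A \emph{periodic Cherednik diagram} of period $(m,-l)$ is a set $D\subset\ZZ^2$, invariant under translation by $(m,-l)$, with the following properties: row $a$ is a nonempty interval $[\mu_a,\lambda_a]$; rows $1,\ldots,m$ contain $n$ boxes in total; and the pairs $(\mu_a-a,\lambda_a-a)$ weakly decrease in the lexicographic order. It is a \emph{periodic skew diagram} if both $\mu_a$ and $\lambda_a$ weakly decrease. In that case $l\ge0$, and $D$ has an infinite column exactly when $l=0$.

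A \emph{tableau} is a bijection $T:D\to\ZZ$ with $T(a+m,b-l)=T(a,b)+n$. It is \emph{standard} if it increases along rows and down columns. Its \emph{content} $C_T$ is the weight whose $j$-th coordinate is the content of $T^{-1}(j)$. The group $\W$ acts simply transitively on tableaux, and $C_{wT}=wC_T$. Let $T_0$ number the boxes row by row, with $T_0(1,\mu_1)=1$, and put $\chi_D=C_{T_0}$. The \emph{small Verma module} $N_D$ is the quotient of $M_{\chi_D}$ by the relations $s_j\One=\One$, for $j,j+1$ in the same row of $T_0$.

\begin{theorem}[\cite{S,SV}]\label{known}
\begin{enumerate}
\item The weights of $N_D$, with multiplicity, are the $C_T$ for $T$ increasing along rows.
\item $N_D$ has a unique irreducible quotient $L_D$. Every irreducible module in $\OO$ arises in this way, and $L_D\cong L_{D'}$ if and only if $D'=D+(k,k)$ for some $k\in\ZZ$.
\item If $D$ is a periodic skew diagram, then $L_D$ has a basis of eigenvectors $v_T$ of weight $C_T$, indexed by standard tableaux. We have $\pi v_T=v_{\pi T}$ and $\alpha_j(C_T)\ne0$. The vector $\Phi_jv_T$ is a nonzero multiple of $v_{s_jT}$ if $s_jT$ is standard, and is zero otherwise.
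\end{enumerate}
\end{theorem}

A \emph{segment} is an interval of integers $[a,b]$, taken up to translation by $\kappa\ZZ$; it \emph{ends in} $b\bmod\kappa$. We write $[a]$ for $[a,a]$. A \emph{multisegment} is a formal sum of segments, and its \emph{size} is the sum of their lengths. The map $D\mapsto\m(D)=\sum_{a=1}^m[\mu_a-a,\lambda_a-a]$ is a bijection from diagrams up to diagonal translation to multisegments of size $n$. We fix one diagram for each $\m$ and write $\chi_\m$, $N_\m$, $L_\m$. As there are finitely many irreducibles and weight spaces are finite dimensional, modules in $\OO$ have finite length.

\subsection{Quiver Hecke algebras}
Let $I=\ZZ/\kappa\ZZ$, and let $\mathcal S_n$ be the skew group algebra of $S_n$ over $\bigoplus_{\bi\in I^n}\CC(y_1,\ldots,y_n)e(\bi)$, where the $e(\bi)$ are orthogonal idempotents. We denote the simple transpositions in $\mathcal S_n$ by $t_k$. For $g\in S_n$ define $\phi_g$ by
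$$\phi_g\,e(\bi)=g\prod_{a<b,\ g(a)>g(b)}(y_a-y_b)^{\delta_{i_a+1,\,i_b}-\delta_{i_a,\,i_b}}\ e(\bi).$$
Then $\phi_{gg'}=\phi_g\phi_{g'}$ when lengths add, and $\phi_gy_a=y_{g(a)}\phi_g$. Put
$$\psi_k\,e(\bi)=\begin{cases}(y_k-y_{k+1})^{-1}(1-t_k)e(\bi)&\text{if $\kappa\ge2$ and $i_k=i_{k+1}$},\\ \phi_{t_k}e(\bi)&\text{otherwise},\end{cases}$$
and let $R_n$ be the subalgebra generated by all $e(\bi)$, $y_a$, $\psi_k$. For $\kappa=1$ it is $S_n\ltimes\CC[y]$. For $\kappa\ge2$ it is the quiver Hecke algebra of the cyclic quiver, in its faithful polynomial representation \cite{KL,R}. For any choice of reduced expressions, the elements $\psi_ge(\bi)$ form a basis of $R_n$ as a right $\CC[y]$-module. Clearly $\psi_g-\phi_g$ involves only permutations shorter than $g$.

Unless stated otherwise, $R_n$-modules are finite dimensional and the $y_a$ act nilpotently. We write $V\circ V'$ for the module induced from $R_p\otimes R_{n-p}$, and put
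$$K(\bj)=R_ne(\bj)\Big/\sum_aR_ne(\bj)y_a=K(j_1)\circ\cdots\circ K(j_n).$$
The character of $V$ is $\ch V=\sum_\bi(\dim e(\bi)V)\,\bi$, an element of the shuffle algebra on words in $I$. Let $\varepsilon_i(V)$ be the largest $a$ such that a word ending in $i^a$ occurs in $\ch V$. The following facts go back to \cite{GV}; see \cite{KL,LV,Br}.

\begin{theorem}\label{KLR}
Let $\kappa\ge2$.
\begin{enumerate}
\item $\ch(V\circ V')$ is the shuffle product of $\ch V$ and $\ch V'$. The characters of the irreducible modules are linearly independent.
\item There is an exact duality $*$ which fixes the irreducibles and satisfies $(V\circ V')^*\cong V'^*\circ V^*$.
\item $K(i^a)$ is irreducible. If $V$ is irreducible and $\varepsilon_i(V)=a$, then the sum of the $e(\bi)V$ with $\bi$ ending in $i^a$ is $V^{(i)}\otimes K(i^a)$, where $V^{(i)}$ is irreducible and $\varepsilon_i(V^{(i)})=0$.
\item If $V'$ is irreducible and $\varepsilon_i(V')=0$, then $V'\circ K(i^a)$ has an irreducible head $V$, with $\varepsilon_i(V)=a$ and $V^{(i)}\cong V'$. All the other composition factors have $\varepsilon_i<a$.
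\end{enumerate}
\end{theorem}

Thus $V\mapsto V^{(i)}$ is a bijection from irreducible $R_n$-modules with $\varepsilon_i=a$ to irreducible $R_{n-a}$-modules with $\varepsilon_i=0$.

\section{Increasing weights and the quiver Hecke algebra}\label{functor}

Call a weight $\xi$ \emph{increasing} if $\xi_1\le\cdots\le\xi_n$, with strict inequalities required when $\kappa=1$. Its \emph{word} is its reduction modulo $\kappa$, an element of $I^n$. This section is devoted to the following statement.

\begin{proposition}\label{V}
There is an exact functor $\VV$ from $\OO$ to $R_n$-modules, with $e(\bi)\VV N=N_\xi$ for every increasing $\xi$ of word $\bi$, which has these properties.
\begin{enumerate}
\item If $\tau$ is increasing with word $\bj$, then $\VV M_\tau=K(\bj)$.
\item $\VV$ is a bijection from the irreducibles $L$ with $\VV L\neq0$ to the irreducible $R_n$-modules.
\item If $N$ is a nonzero submodule of any Verma module, then $\VV N\ne0$.
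\item An irreducible submodule $V\subseteq\VV M_\tau$ generates an irreducible submodule $L\subseteq M_\tau$ with $\VV L=V$. For every irreducible $L$ we have $\dim\Hom(L,M_\tau)=\dim\Hom(\VV L,\VV M_\tau)$.
\end{enumerate}
\end{proposition}

We first describe the operators between arbitrary weight spaces. Let $U_\xi\subset F$ be the local ring at $\xi$, and put
$$P^\xi=\bigoplus_wwU_\xi=\HH\otimes_{\CC[u]}U_\xi,\qquad P^\xi_\zeta=P^\xi\cap\bigoplus_{w\xi=\zeta}\sigma_wF .$$
Fix a reduced expression for each $w$. Call its $t$-th letter \emph{singular} if $\beta_t(\xi)=0$, that is, if the letter fixes the weight to which it is applied. The number of singular letters is
$$\nu_\xi(w)=\#\{\alpha\in\Inv(w)\mid\alpha(\xi)=0\}.$$
Let $\Theta_w$ be the product defining $\Phi_w$, with $\Phi_j$ replaced by $s_j$ at every singular letter.

\begin{lemma}\label{theta}
\begin{enumerate}
\item $P^\zeta_\eta P^\xi_\zeta\subseteq P^\xi_\eta$. For $N\in\OO$, elements of $P^\xi_\zeta$ define maps $N_\xi\to N_\zeta$, compatibly with products.
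\item $P^\xi=\bigoplus_\zeta P^\xi_\zeta$, and the $\Theta_w$ with $w\xi=\zeta$ form a $U_\xi$-basis of $P^\xi_\zeta$.
\item $\Theta_w-\Phi_w$ lies in the sum of the $\sigma_{w'}F$ with $w'\xi=w\xi$ and $\nu_\xi(w')<\nu_\xi(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $f\in\CC[u]$ and $w\xi=\zeta$ we have $f\sigma_w=\sigma_wf_w$ with $f_w(\xi)=f(\zeta)$. So left multiplication by $f$ is an endomorphism of the right $U_\xi$-module $P^\xi_\zeta$ which is annihilated by the polynomial $\prod_{w\xi=\zeta}(X-f_w)$. Modulo the maximal ideal of $U_\xi$, this polynomial is a power of $X-f(\zeta)$. Hence $f$ acts invertibly if $f(\zeta)\ne0$. This gives $U_\zeta P^\xi_\zeta\subseteq P^\xi_\zeta$ and the first claim. As $U_\xi$ acts on $N_\xi$, each $v\in N_\xi$ defines an $\HH$-linear map $P^\xi\to N$, $p\mapsto pv$. The same polynomial identity shows that $f-f(\zeta)$ is nilpotent on $P^\xi_\zeta v$, so $P^\xi_\zeta v\subseteq N_\zeta$. Compatibility follows from $\HH$-linearity.

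(2) If $\alpha_j(\eta)\ne0$ then $\Phi_j\in P^\eta_{s_j\eta}$, and otherwise $s_j=\Phi_j-\alpha_j^{-1}\in P^\eta_\eta$. By (1), $\Theta_w\in P^\xi_{w\xi}$. Since $\Theta_w$ equals $w$ plus shorter terms, these elements form a basis of $P^\xi$.

(3) Substitute $s_j=\Phi_j-\alpha_j^{-1}$ at the singular letters and expand. Each term other than $\Phi_w$ lies in some $\sigma_{w'}F$, where $w'$ is obtained by deleting singular letters. Deleting them does not change the intermediate weights. Any expression for $w'$, reduced or not, has at least $\nu_\xi(w')$ singular letters, because each inversion must change sign at some letter. So $\nu_\xi(w')<\nu_\xi(w)$.
\end{proof}

Now let $\xi,\zeta$ be increasing, with words $\bi,\bj$. The map $w\mapsto\bar w$ is a bijection from $\{w\mid w\xi=\zeta\}$ to $\{g\in S_n\mid g\bi=\bj\}$. We therefore have bijections, compatible with products,
$$\iota:\bigoplus_{w\xi=\zeta}\sigma_wF\longrightarrow e(\bj)\mathcal S_ne(\bi),\qquad \sigma_wf(u)\mapsto\bar w\,f(\xi+y)\,e(\bi).$$
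Let $Y$ be the local ring of $\CC[y]$ at the origin.

\begin{lemma}\label{iota}
We have $\iota(\Phi_w)\in\phi_{\bar w}e(\bi)Y^\times$ for $w\xi=\zeta$, and $\iota(P^\xi_\zeta)=e(\bj)R_ne(\bi)Y$.
\end{lemma}
\begin{proof}
Let $1\le a<b\le n$ and $\alpha=u_a-u_{b+kn}$. If $\alpha(\xi)=\xi_a-\xi_b+k\kappa\ge-1$, then $k\ge0$ because $\xi$ is increasing. So a root with value $0$ or $\pm1$ at an increasing weight is positive if and only if its linear part is a positive root of $S_n$. Apply this at $\xi$ and at $\zeta$. For $c\in\{0,-1\}$ we find that the $\alpha\in\Inv(w)$ with $\alpha(\xi)=c$ correspond bijectively to the inversions $a<b$ of $\bar w$ with $i_a-i_b=c$ in $I$. For such a root $\alpha(\xi+y)=c+y_a-y_b$. The first claim now follows from \eqref{sigma}.

Next we show that $\iota(P^\xi_\zeta)\supseteq e(\bj)R_ne(\bi)Y$, for which it suffices to treat generators. If $\bar w=1$, or $\bar w=t_k$ with $i_k\ne i_{k+1}$, then $w$ has no singular letter, so $\Phi_w\in P^\xi_\zeta$. This accounts for $e(\bi)$ and for these $\psi_ke(\bi)$.

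Let $i_k=i_{k+1}$, and take $w$ with $w\xi=\xi$ and $\bar w=t_k$. It has one singular letter, say $w=w_1s_jw_2$, and $\beta=w_2^{-1}\alpha_j$ satisfies $\beta(\xi+y)=y_k-y_{k+1}$. The reflection $w_2^{-1}s_jw_2$ fixes $\xi$ and has image $t_k$, so it equals $w$. Form a product along the reduced expression of $w$, using the factor $\alpha_j^{-1}(1-\sigma_j)$ at the singular letter, $\sigma_{j_t}(\alpha_{j_t}+1)$ at a letter with $\beta_t(\xi)=-1$, and $\sigma_{j_t}$ at all other letters. By \eqref{sigma} and Lemma \ref{theta}(1), the product lies in $P^\xi_\xi$. If $\kappa\ge2$, no letter has $\beta_t(\xi)=-1$, so the product is $\beta^{-1}(1-\sigma_w)$, which maps to $\psi_ke(\bi)$. If $\kappa=1$, exactly one letter has $\beta_t(\xi)=-1$, and $\beta_t+1=\beta$. The product is then $\beta^{-1}(1-\sigma_w)\beta=1+\sigma_w$ if this letter is in $w_2$, and $\sigma_w-1$ if it is in $w_1$. In both cases $t_k$ lies in the image.

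Finally, the $\iota(\Theta_w)$ and the $\psi_ge(\bi)$ with $g\bi=\bj$ are $Y$-bases of the two modules. Each basis is obtained from the $\phi_ge(\bi)$ by a matrix which is triangular for a suitable order, with diagonal in $Y^\times$. So the inclusion has determinant in $Y^\times$, and it is an equality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{V}]
The elements $\sigma_w$ with $\bar w=1$ identify the spaces $N_\xi$ for all increasing $\xi$ with a given word. Let $\VV N$ be the direct sum of these spaces, one for each word. By Lemmas \ref{theta} and \ref{iota} it is an $R_n$-module, and $\VV$ is exact. Part (1) holds because $M_\tau$ is the reduction of $P^\tau$ modulo the maximal ideal of $U_\tau$.

For $v\in N_\xi$, Lemma \ref{theta} gives $(\HH v)_\zeta=P^\xi_\zeta v$. Hence
\begin{equation}\label{generate}
\VV(\HH V)=V\quad\text{for every $R_n$-submodule }V\subseteq\VV N.
\end{equation}
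So $\VV L$ is irreducible or zero for $L$ irreducible. If $\VV L\cong\VV L'\ne0$, the graph of an isomorphism generates a submodule of $L\oplus L'$ different from $0$, $L$, $L'$ and $L\oplus L'$, and thus $L\cong L'$. Every irreducible $R_n$-module is a quotient of some $K(\bj)=\VV M_\tau$, so it is the image of a composition factor of $M_\tau$. This proves (2).

For (3), take $0\ne v\in N\subseteq M_\tau$. After multiplying by $x_1^{k_1}\cdots x_n^{k_n}$ with $k_1\ll\cdots\ll k_n$, we may assume that $w\tau$ is increasing for every $w$ occurring in $v$. Applying \eqref{triang} to the terms of maximal length shows that $\CC[u]v$ has a nonzero quotient whose weights are all increasing. So $\VV N\ne0$.

For (4), a nonzero submodule of $\HH V$ contains $V$, by (3) and \eqref{generate}. Hence $\HH V$ is irreducible. Thus $\VV$ maps the socle of $M_\tau$ onto the socle of $\VV M_\tau$ and kills none of its summands, which gives the equality of dimensions.
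\end{proof}

\section{Irreducible modules which do not embed into Verma modules}\label{no}

Put $V_\m=\VV L_\m$. For sizes $0$ and $1$ we set $V_\emptyset=\CC$ and $V_{[i]}=K(i)$. Here we prove the negative half of Theorem \ref{main}.

\begin{proposition}\label{periodic}
If $\kappa\ge2$ and $\m$ is not aperiodic, then $V_\m=0$, and $L_\m$ does not embed into any Verma module.
\end{proposition}

Let $\|\m\|$ be the sum of the squares of the lengths of the segments of $\m$. We say that $\n$ is \emph{higher} than $\m$ if they have the same size and $\|\n\|>\|\m\|$.

\begin{lemma}\label{order}
If $\chi_\n$ is a weight of $N_\m$, then $\n=\m$ or $\n$ is higher than $\m$. In particular this holds if $L_\n$ is a composition factor of $N_\m$.
\end{lemma}
\begin{proof}
Let $D,D'$ be the diagrams of $\m,\n$, and let $\chi_{D'}=C_T$ with $T$ a row increasing tableau on $D$. For $a\le b$ let $r_{ab}(D)$ count the rows of $D$ whose contents include $[a,b]$. Take such a row, and let $p\le q$ be the entries of $T$ in its boxes of contents $a$ and $b$. In the tableau $T_0$ on $D'$, the entry $p$ has content $a$, and $q$ lies in the same row or a later one. So the row of $q$ starts at a content $\le a$, and its contents include $[a,b]$. Different rows of $D$ give different entries $q$ of content $b$, hence different rows of $D'$. Thus $r_{ab}(D)\le r_{ab}(D')$.

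The sum of $r_{ab}(D)$ over all $[a,b]$ modulo $\kappa$ is $(\|\m\|+n)/2$. So $\|\m\|\le\|\n\|$, and equality forces all the $r_{ab}$ to agree. In that case $\m=\n$, as the multiplicity of $[a,b]$ is $r_{ab}-r_{a-1,b}-r_{a,b+1}+r_{a-1,b+1}$.
\end{proof}

In the shuffle algebra, let $h_{[a,b]}$ be the word $(a,a+1,\ldots,b)$ modulo $\kappa$, with $h_{[b+1,b]}=1$ and $h_{[a,b]}=0$ for $a>b+1$. Let $h_\m$ be the product of these elements over the segments of $\m$. Let $\partial_i$ delete the last letter of a word ending in $i$, and kill all other words. It is a derivation of the shuffle product.

\begin{lemma}\label{char}
Let $X$ be a finite dimensional $\dot H_n$-module with integral weights. Then $\ch\VV(\Ind X)$ is the sum of the weights of $X$, with multiplicity, reduced modulo $\kappa$. Moreover
\begin{equation}\label{unitri}
h_\m=\ch\VV N_\m=c_{\m\m}\ch V_\m+\sum_{\n\text{ higher than }\m}c_{\m\n}\ch V_\n,\qquad c_{\m\m}>0 .
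\end{equation}
\end{lemma}
\begin{proof}
Compute with $\xi_1\ll\cdots\ll\xi_n$. If $\chi$ is a weight of $X$ and $w\chi=\xi$, write $w(a)=\bar w(a)+nk_a$. Then $\xi_{\bar w(a)}=\chi_a+\kappa k_a$, so $w(1)<\cdots<w(n)$ holds exactly when $\bar w=1$. This proves the first claim. The module $N_\m$ is $\Ind X$ for an $X$ whose weights are the shuffles of the segments of $\m$. Now use Lemma \ref{order} and exactness of $\VV$.
\end{proof}

\begin{lemma}\label{det}
Let $\kappa\ge2$ and $d\ge1$. Let $G$ be the Coxeter group of bijections $\gamma$ of $\ZZ$ with $\gamma(j+\kappa)=\gamma(j)+\kappa$ and $\sum_{j=1}^\kappa(\gamma(j)-j)=0$. Then
$$\sum_{\gamma\in G}\sgn(\gamma)\prod_{j=1}^\kappa h_{[\gamma(j)-d+1,\,j]}=0 .$$
\end{lemma}
\begin{proof}
A nonzero term has $\gamma(j)-j\le d$ for all $j$, so the sum is finite. The $j$-th factor depends only on $j$ modulo $\kappa$. The derivation $\partial_i$ acts only on the $i$-th factor, after which the factors $i-1$ and $i$ read
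$$h_{[\gamma(i-1)-d+1,\,i-1]}\ h_{[\gamma(i)-d+1,\,i-1]}.$$
Composing $\gamma$ on the right with the simple reflection exchanging $i-1$ and $i$ preserves this product and the other factors, and changes the sign. So the sum is killed by every $\partial_i$. It is homogeneous of positive degree, hence zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{periodic}]
Write $\m=\m'+\sum_{j=1}^\kappa[j-d+1,j]$, and multiply the identity of Lemma \ref{det} by $h_{\m'}$. The term $\gamma=1$ is $h_\m$. In any other nonzero term the $\kappa$ lengths still add up to $\kappa d$ but are not all equal, so that term is $\pm h_\n$ with $\n$ higher than $\m$. By \eqref{unitri}, $\ch V_\m$ is a linear combination of characters $\ch V_\n$ with $\n\neq\m$. Theorem \ref{KLR}(1) and Proposition \ref{V}(2) force $V_\m=0$. The last claim follows from Proposition \ref{V}(3).
\end{proof}

\begin{example}\label{exno}
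Let $n=3$, $\kappa=2$, and let $D$ consist of the boxes $(1,2),(2,2),(3,3)$ and their translates by multiples of $(3,1)$. Every column has three boxes, but $\m(D)=[1]+[0]+[0]$ is not aperiodic. So $L_D$ does not embed into a Verma module.
\end{example}

\section{Irreducible modules which embed into Verma modules, $\kappa\ge2$}\label{yes}

In this section $\kappa\ge2$, and we prove Theorem \ref{fusion}.

\subsection{Strings of an aperiodic multisegment}
Fix $i\in I$. List the segments of $\m$ ending in $i-1$ or $i$ by decreasing length; among segments of equal length, put those ending in $i-1$ first. Write an opening bracket for each segment ending in $i-1$ and a closing bracket for each segment ending in $i$, and match brackets in the usual way. Let $\varepsilon_i(\m)$ be the number of unmatched closing brackets. Let $\m^{(i)}$ be obtained by deleting the last element from each of the corresponding segments.

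\begin{lemma}\label{brackets}
\begin{enumerate}
\item $\m^{(i)}$ has the same matched pairs as $\m$, and $\varepsilon_i(\m^{(i)})=0$. The multisegment $\m$ is determined by $\m^{(i)}$ and $\varepsilon_i(\m)$.
\item If $\m$ is aperiodic then so is $\m^{(i)}$. If moreover $\m\ne\emptyset$, then $\varepsilon_i(\m)>0$ for some $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) End the list with infinitely many opening brackets, standing for empty segments. The unmatched closing brackets of length $d$ are the last brackets of that length. They become opening brackets of length $d-1$, which we may list first among those of that length. So passing to $\m^{(i)}$ just reverses the unmatched closing brackets in place. All of them precede the unmatched opening brackets of $\m$, so $\m$ is recovered by lengthening the segments of the first $\varepsilon_i(\m)$ unmatched opening brackets of $\m^{(i)}$.

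(2) Suppose $\m^{(i)}$ contains all segments of length $d$. Then it has a matched pair of segments of length $d$, and this pair belongs to $\m$ by (1). Segments with other ends are unchanged, so $\m$ is not aperiodic. For the last claim let $d$ be the maximal length in $\m$. By aperiodicity there is an $i$ such that some segment of length $d$ ends in $i$ and none ends in $i-1$. For this $i$ the list starts with a closing bracket.
\end{proof}

\begin{definition}\label{string}
A \emph{string} of $\m$ is a word $i_1^{a_1}\cdots i_r^{a_r}$ for which there are multisegments $\emptyset=\m_0,\m_1,\ldots,\m_r=\m$ with $a_k=\varepsilon_{i_k}(\m_k)>0$ and $\m_{k-1}=\m_k^{(i_k)}$.
\end{definition}

By Lemma \ref{brackets}, every aperiodic multisegment has a string. The next lemma is the counterpart of the modular branching rule of \cite{AJL}. We include a proof, since we need it in Suzuki's labelling.

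\begin{lemma}\label{branch}
If $\m$ is aperiodic, then $V_\m\ne0$, $\varepsilon_i(V_\m)=\varepsilon_i(\m)$ and $V_\m^{(i)}\cong V_{\m^{(i)}}$ for all $i\in I$.
\end{lemma}
\begin{proof}
{\bf Step 1.} Fix $i$. A matched pair can be written as $[a,e-1]$, $[b,e]$ with $a<b\le e$ and $e\equiv i$. The module for the degenerate affine Hecke algebra induced from these two segments has a composition factor isomorphic to the module induced from $[a,e]$ and $[b,e-1]$ (\cite{Z}; see \cite[Lemma 5.1]{S}). By Lemma \ref{char},
$$h_{[a,e-1]}h_{[b,e]}-h_{[a,e]}h_{[b,e-1]}$$
is therefore the character of a module. It is killed by $\partial_i$.

Let $B_\m$ be the product of these elements over the matched pairs of $\m$, multiplied by the $h_{[a,b]}$ of all remaining segments. Then $B_\m$ is the character of a module, and it equals $h_\m$ plus a combination of $h_\n$ with $\n$ higher than $\m$. By \eqref{unitri} and Theorem \ref{KLR}(1), the irreducible characters occurring in $B_\m$ have labels equal to or higher than $\m$, and $\ch V_\m$ does occur if it is nonzero.

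For $p=\varepsilon_i(\m)$, the Leibniz rule and Lemma \ref{brackets}(1) give $\partial_i^{p}B_\m=p!\,B_{\m^{(i)}}$ and $\partial_i^{p+1}B_\m=0$. The operator $\partial_i^p$ takes characters of modules to characters of modules. We conclude that, whenever $V_\m\ne0$:
\begin{itemize}
\item[(a)] $\varepsilon_i(V_\m)\le\varepsilon_i(\m)$;
\item[(b)] in case of equality, the label of $V_\m^{(i)}$ is equal to or higher than $\m^{(i)}$.
\end{itemize}

{\bf Step 2.} We argue by induction on the size $n$. For $p\ge1$ consider the finite sets
\begin{align*}
\mathcal X_p&=\{\m\text{ of size }n\mid V_\m\ne0,\ \varepsilon_i(V_\m)=p\},\\
\mathcal Y_p&=\{\m\text{ aperiodic of size }n\mid \varepsilon_i(\m)=p\},\\
\mathcal Z_p&=\{\n\text{ aperiodic of size }n-p\mid \varepsilon_i(\n)=0\}.
\end{align*}
By Theorem \ref{KLR}, Proposition \ref{periodic} and induction, taking the label of $V_\m^{(i)}$ is a bijection $\mathcal X_p\to\mathcal Z_p$. By Lemma \ref{brackets}, $\m\mapsto\m^{(i)}$ is an injection $\mathcal Y_p\to\mathcal Z_p$. So $|\mathcal Y_p|\le|\mathcal X_p|$. On the other hand $\bigcup_{q\ge p}\mathcal X_q\subseteq\bigcup_{q\ge p}\mathcal Y_q$, by Proposition \ref{periodic} and (a). Hence $\mathcal X_p=\mathcal Y_p$ for all $p\ge1$ and all $i$. Together with Lemma \ref{brackets}(2) and (a), this proves the first two claims.

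We now have two bijections $\mathcal X_p\to\mathcal Z_p$. By (b), each value of the first is equal to or higher than the corresponding value of the second. Summing $\|\cdot\|$ over all values shows that the bijections coincide.
\end{proof}

\subsection{Fusion}
Call a rational function of $y$ \emph{evaluable} if it has no pole along $y_n=0$, its restriction there has no pole along $y_{n-1}=0$, and so on down to $y_1$. Evaluable functions form a ring containing $Y$, and taking the final value is a ring homomorphism. We apply these notions coordinatewise to $R_ne(\bj)\otimes_{\CC[y]}\CC(y)$. They do not depend on the choice of a basis of $R_ne(\bj)Y$ over $Y$, and values lie in $K(\bj)$.

\begin{lemma}\label{eval}
Let $i_1^{a_1}\cdots i_r^{a_r}$ be a string of an aperiodic multisegment $\m$, let $\bj=i_r^{a_r}\cdots i_1^{a_1}$, and let $g\in S_n$ reverse the order of the blocks of $\bj$, keeping the order inside each. Then $\phi_ge(\bj)$ is evaluable. Its value is killed by all $y_a$, and generates a submodule of $K(\bj)$ isomorphic to $V_\m$.
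\end{lemma}
\begin{proof}
If the value exists, it is killed by all $y_a$, because $y_{g(a)}\phi_g=\phi_gy_a$. For the rest we use induction on $r$, the case $r=0$ being trivial.

Put $i=i_r$, $p=a_r$ and $\bj=i^p\bj'$. Write $g=cg'$, where $g'$ reverses the blocks of $\bj'$ and $c$ moves the first $p$ letters to the end. Lengths add in this product. By induction, the element attached to $\bj'$ has a value $E'$ which generates an irreducible submodule $V'\subseteq K(\bj')$. By Lemma \ref{branch}, $V'\cong V_\m^{(i)}$, $\varepsilon_i(V')=0$ and $\varepsilon_i(V_\m)=p$.

Let $\bk=g'\bj$, and let $\Delta_\bk$ be the product of $y_a-y_b$ over all $a\le p<b$ with $k_b=i$. Define $\Delta_\bj$ in the same way. The element $X=\phi_c\Delta_\bk e(\bk)$ lies in $R_n$: it is a product of factors $\psi_a$ at crossings of different letters and factors $t_a=1-(y_a-y_{a+1})\psi_a$ at crossings of equal letters. We have
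$$\phi_ge(\bj)=X\cdot\phi_{g'}e(\bj)\cdot\Delta_\bj^{-1}.$$
Now set $y_n=0,\ldots,y_{p+1}=0$ in turn. Left multiplication by $X$ commutes with these evaluations, and $\Delta_\bj$ becomes a power $\delta$ of $y_1\cdots y_p$. So no pole is met, and the result is
$$X\,(e(i^p)\otimes E')\,\delta^{-1}.$$
Here $X(e(i^p)\otimes E')$ lies in the infinite dimensional module
$$R_pe(i^p)\circ V'=\bigoplus_{c'}\psi_{c'}\big(R_pe(i^p)\otimes V'\big),$$
where $c'$ runs over the shortest representatives of $S_n/(S_p\times S_{n-p})$.

The word of this vector is $g\bj$, which ends in $i^p$. A shuffle $c'\ne c$ places the last letter of a word of $V'$ among the last $p$ positions, and that letter is not $i$. So the vector has no component with $c'\ne c$. The difference $X-\psi_c\Delta_\bk e(\bk)$ involves only permutations shorter than $c$, so it contributes nothing to the component $c$. As $E'$ is killed by $y_{p+1},\ldots,y_n$, we get
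$$X\,(e(i^p)\otimes E')\,\delta^{-1}=\psi_c\Delta_\bk\,(e(i^p)\otimes E')\,\delta^{-1}=\psi_c\,(e(i^p)\otimes E').$$
No denominator is left. So $\phi_ge(\bj)$ is evaluable, and its value is the nonzero vector $\psi_c(1\otimes E')$ of $K(i^p)\circ V'\subseteq K(\bj)$.

By Theorem \ref{KLR}(2) and (4), the socle of $K(i^p)\circ V'$ is $V_\m$, and no other composition factor has a word ending in $i^p$. Hence our vector lies in the socle, and generates it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fusion}]
Let $\m=\m(D)$, let $\bi$ be the string, and keep the notation of Lemma \ref{eval}, so that $\bar w=g$. By Lemma \ref{iota}, $\iota(\Phi_w)$ is $\phi_ge(\bj)$ times a unit of $Y$. Hence $\Phi_w$ is a combination of elements of $P^\tau_\xi$ with coefficients which are evaluable functions of $y=u-\tau$. Elements of $P^\tau_\xi$ have coordinates in $U_\tau$ with respect to the basis $\W$. So the consecutive evaluation of $\varphi_w(z)$ is defined, and under $\VV M_\tau=K(\bj)$ the vector $E$ is a nonzero multiple of the value in Lemma \ref{eval}. It is therefore an eigenvector of weight $\xi$, and by Proposition \ref{V}(2) and (4) it generates a copy of $L_\m$.

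By Proposition \ref{V} and Theorem \ref{KLR}(2),
\begin{equation}\label{mult}
\dim\Hom(L_\m,M_\tau)=\dim\Hom(V_\m,K(\bj))=\dim\Hom(K(\bi),V_\m).
\end{equation}
Write $\bi=\bi'\,i_r^{a_r}$. Frobenius reciprocity, Theorem \ref{KLR}(3) and Lemma \ref{branch} give $\Hom(K(\bi),V_{\m_r})\cong\Hom(K(\bi'),V_{\m_{r-1}})$. By induction this space is one dimensional.
\end{proof}

\begin{example}\label{exyes}
Let $n=3$, $\kappa=2$, and let $D$ consist of the boxes $(1,1),(1,2),(2,2)$ and their translates by multiples of $(2,0)$. The second column is infinite, but $\m(D)=[0,1]+[0]$ is aperiodic, with string $(0,0,1)$. For $\xi=(0,0,1)$ and $\tau=(-1,0,0)$ we get $w=\pi s_1s_0s_2s_1$, and $L_D$ is generated by
$$E=\pi(s_1+1)(s_0+1)(s_2-1)(s_1-1)\One_\tau .$$
In particular $L_D$ has no torsion over $\CC[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}]$, so the relation proposed for this diagram in \cite[Example 3.4(1)]{B} (arXiv numbering) does not hold.
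\end{example}

\section{The case $\kappa=1$}\label{one}

For $\kappa=1$ a multisegment is just a partition $\lambda$ of $n$. We write $S^\lambda$ for the Specht module and $\lambda^t$ for the conjugate partition. In this case a single Verma module contains all the irreducibles.

\begin{proposition}\label{kappaone}
Let $\kappa=1$ and $\tau=(1,2,\ldots,n)$. Then $M_\tau\cong\bigoplus_\lambda L_\lambda^{\oplus\dim S^\lambda}$. If $\sum_gc_g\,g$ is a Young symmetriser of shape $\lambda^t$, then $\sum_{w\tau=\tau}c_{\bar w}\,\sigma_w\One_\tau$ generates a copy of $L_\lambda$.
\end{proposition}
\begin{proof}
The irreducible modules of $R_n=S_n\ltimes\CC[y]$ are the $S^\mu$. They are as many as the $L_\lambda$, so by Proposition \ref{V}(2) there is a permutation $\lambda\mapsto\mu(\lambda)$ of the set of partitions with $V_\lambda\cong\sgn\otimes S^{\mu(\lambda)}$. The module $\VV M_\tau$ is the regular representation of $S_n$, with $\bar w$ acting as $\sigma_w$, and it generates $M_\tau$. By Proposition \ref{V}(4), everything follows once we show that $\mu(\lambda)=\lambda$.

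Let $N$ be the quotient of $M_\tau$ by the relations $s_k\One=\One$ for $s_k$ in the Young subgroup $S_\lambda$. It is induced from the same segments as $N_\lambda$, reordered and translated, so the two modules have the same weights with multiplicities. By Lemma \ref{order} the weight multiplicities of a module determine its composition factors. Hence $L_\lambda$ is a composition factor of $N$.

Let $s_k\in S_\lambda$, and take $w$ with $w\tau=\tau$ and $\bar w=t_k$. Its inversion with value $-1$ at $\tau$ is $\alpha_k$, so $w$ has a reduced expression ending in $s_k$. The proof of Lemma \ref{iota} then writes $1+\sigma_w$ as a product whose rightmost factor is $\sigma_k(\alpha_k+1)=\alpha_k\Phi_k$. This factor kills the generator of $N$. So $\VV N$ is a quotient of $\Ind_{S_\lambda}^{S_n}\sgn$, and $\mu(\lambda)$ dominates $\lambda$ by Young's rule. A permutation with this property is the identity.
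\end{proof}

Theorem \ref{main} now follows from Proposition \ref{periodic}, Theorem \ref{fusion} and Proposition \ref{kappaone}.

\section{The Verma modules containing a given irreducible module}\label{all}

\subsection{A duality}
Let $A=\CC[x_1^{\pm1},\ldots,x_n^{\pm1}]\subset\HH$. Modules in $\OO$ are finitely generated over $A$. Put $N^\vee=\Hom_A(N,A)$ and $\tau^*=(-\tau_n,\ldots,-\tau_1)$. The following is an underived, trigonometric analogue of the homological duality in \cite{GGOR}.

\begin{proposition}\label{dual}
For $N\in\OO$, the space $N^\vee$ is naturally a module in $\OO$, and
$$\Hom(N,M_\tau)\cong N^\vee[\tau^*].$$
In particular, an irreducible $L$ embeds into $M_\tau$ if and only if $\tau^*$ is a weight of $L^\vee$, and it embeds into some Verma module if and only if it is not a torsion $A$-module.
\end{proposition}
\begin{proof}
Let $s_{ab}\in S_n$ be the transposition of $a$ and $b$. By Cherednik's description of $\HH$ through Dunkl operators \cite{C}, the localisation $\CC(x)\otimes_A\HH$ is the skew group algebra of $S_n$ over the differential operators with rational coefficients, with $\kappa x_a\partial/\partial x_a$ corresponding to
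$$\nabla_a=u_a+\sum_{b\ne a}\frac{x_{\min(a,b)}}{x_a-x_b}\,s_{ab}.$$
So the $\CC(x)$-linear dual of $\CC(x)\otimes_AN$ is an $\HH$-module, under the rules
$$\langle\nabla_af,v\rangle+\langle f,\nabla_av\rangle=\kappa x_a\frac{\partial\langle f,v\rangle}{\partial x_a},\qquad\langle gf,gv\rangle=\sgn(g)\,g\langle f,v\rangle\quad(g\in S_n).$$
They give
$$\langle u_af,v\rangle+\langle f,u_av\rangle=\kappa x_a\frac{\partial\langle f,v\rangle}{\partial x_a}-\sum_{b\ne a}x_{\min(a,b)}\frac{(1-s_{ab})\langle f,s_{ab}v\rangle}{x_a-x_b},$$
so $N^\vee$ is a submodule. The rules are symmetric in $f$ and $v$, hence $\Hom(N,N'^\vee)\cong\Hom(N',N^\vee)$.

If $N=\Ind X=A\otimes X$, the right hand side above vanishes for $f\in X^*$ and $v\in X$. Thus
\begin{equation}\label{inddual}
(\Ind X)^\vee\cong\Ind X^*,
\end{equation}
where $u_a$ and $s_k$ act on $X^*$ by minus their transposes. Take $X=\dot H_n\One_\tau$. By \eqref{triang}, the coefficient of the longest element $w_0\in S_n$ is an eigenvector in $X^*$ of weight $\tau^*$, and it generates $X^*$ freely over $S_n$. So $M_\tau^\vee\cong M_{\tau^*}$, and
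$$\Hom(N,M_\tau)\cong\Hom(M_{\tau^*},N^\vee)=N^\vee[\tau^*].$$
Every $N\in\OO$ is a quotient of some $\Ind X$, so $N^\vee\subseteq\Ind X^*$ lies in $\OO$. Finally, $N^\vee=0$ exactly when $N$ is torsion.
\end{proof}

\begin{remark}\label{rest}
If $L$ is irreducible and not torsion, then $\CC(x)\otimes_AL$ and its dual are irreducible over the localised algebra. So $L^\vee$ has an irreducible socle, and its other composition factors are torsion. For $\kappa=1$ there are no torsion irreducibles, so $L^\vee$ is irreducible. For $\kappa\ge2$ the torsion factors have no increasing weights, and for increasing $\tau$ the multiplicity is given by \eqref{mult}, with $\bi$ the reverse of the word of $\tau$. We do not know a combinatorial rule for the torsion factors when $L$ is not semisimple.
\end{remark}

\subsection{Semisimple modules}
Let $D$ be a periodic skew diagram of period $(m,-l)$. Call a tableau \emph{reverse} if it satisfies the condition of Theorem \ref{which}.

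If the contents of two boxes of $D$ differ by at most $1$, then one lies weakly below and to the right of the other, and the rectangle they span is contained in $D$. So their entries are in the same order in all standard tableaux and, for $m\ge2$, in the opposite order in all reverse tableaux. Consequently, if $T$ and $gT$ are both standard, or if $m\ge2$ and both are reverse, then
\begin{equation}\label{far}
|\alpha(C_T)|\ge2\quad\text{for all }\alpha\in\Inv(g).
\end{equation}
In this situation every factor of $\Phi_g$ is defined and invertible on the weight space to which it is applied. Also, for $m\ge2$, a reverse tableau is determined by its content, since its entries decrease along each diagonal.

Let $f:L_D\to M_\tau$ be a nonzero homomorphism and $T$ a standard tableau. By Lemma \ref{theta} we can write uniquely $f(v_T)=\sum_{w\tau=C_T}c_w\Theta_w\One_\tau$. Let $\Lambda(f,T)$ be the set of tableaux $w^{-1}T$ such that $c_w\ne0$ and $\nu_\tau(w)$ is maximal subject to this. It is a nonempty set of tableaux of content $\tau$.

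\begin{lemma}\label{leading}
The set $\Lambda(f,T)$ does not depend on $T$, and it consists of reverse tableaux.
\end{lemma}
\begin{proof}
Let $w\tau=C_T$. Since $\alpha_j(C_T)\ne0$, we have $\nu_\tau(s_jw)=\nu_\tau(w)$. By Lemma \ref{theta} and the relation $\Phi_j^2=1-\alpha_j^{-2}$, modulo basis vectors with smaller $\nu_\tau$ we have $\pi\Theta_w\One_\tau\equiv\Theta_{\pi w}\One_\tau$ and
\begin{equation}\label{lead}
\Phi_j\Theta_w\One_\tau\equiv\begin{cases}\Theta_{s_jw}\One_\tau&\text{if }w^{-1}(j)<w^{-1}(j+1),\\ \big(1-\alpha_j(C_T)^{-2}\big)\,\Theta_{s_jw}\One_\tau&\text{otherwise.}\end{cases}
\end{equation}
If $|\alpha_j(C_T)|\ge2$, then $\Phi_jv_T\ne0$, so $s_jT$ is standard, and \eqref{lead} gives $\Lambda(f,s_jT)=\Lambda(f,T)$. Likewise $\Lambda(f,\pi T)=\Lambda(f,T)$. By \eqref{far}, any two standard tableaux are connected by such steps. This proves the first claim.

Suppose that $j$ and $j+1$ occupy adjacent boxes of a row or column of a standard tableau $T$. Then $\Phi_jf(v_T)=0$. By \eqref{lead}, every $w^{-1}T\in\Lambda(f,T)$ satisfies $w^{-1}(j)>w^{-1}(j+1)$, which says that it decreases on this pair of boxes.

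It remains to see which pairs of boxes carry consecutive entries in some standard tableau. Neighbours in a row do so in $T_0$. If $m\ge2$, fix $a$ and number the boxes row by row, except that each pair of rows $a+km$, $a+1+km$ is numbered together, column by column. This is a standard tableau in which vertical neighbours in rows $a$ and $a+1$ carry consecutive entries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{which}]
Necessity of the condition follows from Lemma \ref{leading}.

Let $m\ge2$, and suppose a reverse tableau exists. Then $l>0$, since for $l=0$ any tableau satisfies $T(a+m,b)>T(a,b)$. So $\m(D)$ has $m<\kappa$ segments and is aperiodic. By Theorem \ref{main} and Lemma \ref{leading}, $L_D$ embeds into $M_{C_S}$ for some reverse tableau $S$. If $gS$ is another reverse tableau, then by \eqref{far} the map $\One\mapsto\Phi_g\One$ is an isomorphism $M_{C_{gS}}\to M_{C_S}$. This gives sufficiency and the claim about isomorphisms. Since $S$ is the only reverse tableau of content $C_S$, every nonzero $f:L_D\to M_{C_S}$ has $\Lambda(f,T_0)=\{S\}$. So the coefficient $c_w$ of $f(v_{T_0})$, for the $w$ with $wS=T_0$, is an injective linear function of $f$. This proves uniqueness.

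Let $m=1$. A row increasing tableau is then standard, because $T(a+1,b)=T(a,b+l)+n$. By Theorem \ref{known}, $L_D=N_D=\Ind X$, where $X$ is one dimensional of weight $\chi_D$. By \eqref{inddual}, the weights of $L_D^\vee$ are the $w(-\chi_D)$ with $w(1)<\cdots<w(n)$. We have $(w\zeta)^*=w^*\zeta^*$, where $w^*(j)=n+1-w(n+1-j)$, and $w\mapsto w^*$ preserves the condition on $w$. By Proposition \ref{dual}, $L_D$ embeds into $M_\tau$ exactly when $\tau=ww_0\chi_D$ with $w(1)<\cdots<w(n)$. These are the contents of the row decreasing tableaux $ww_0T_0$.
\end{proof}

\end{document}
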